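\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate]{label=(\roman*),leftmargin=2.2em}

\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Families of diameter at most $s$ are usually trivial\\ exactly when $n\ge s+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleitman determined the maximum size of a family of subsets of $[n]$ with diameter at most $s$, and Katona determined the maximum size of a $t$-intersecting family. We prove the counting versions of both theorems. For $2\le s\le n-3$, almost all families of diameter at most $s$ lie in a Hamming ball or in the union of two adjacent balls. For $3\le t\le n-2$, almost all $t$-intersecting families lie in one of Katona's extremal families. These statements fail for $s=n-2$ and $t=2$, and in those cases we find the typical structure and an explicit asymptotic formula. For families of bounded diameter, only the logarithm of their number was known asymptotically. The recent theorem of Yang and Li on $k$-uniform intersecting families with $n\ge 2k+2$ follows by looking at a single layer.
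\end{abstract}

\section{Introduction}

The distance between two subsets $x,y$ of $[n]=\{1,\ldots,n\}$ is $d(x,y)=|x\triangle y|$, and $B(u,r)$ denotes the ball of radius $r$ with center $u$. A family of subsets has \emph{diameter at most $s$} if $d(x,y)\le s$ for all members $x,y$. It is \emph{$s$-union} if $|x\cup y|\le s$ for all members $x,y$. Taking complements turns $s$-union families into $t$-intersecting families with $t=n-s$. For $s\le n-2$, Katona~\cite{Katona} proved that an $s$-union family has at most
\[
K=K(n,s)=\begin{cases}\sum_{i\le r}\binom ni,& s=2r,\\[2pt] 2\sum_{i\le r}\binom{n-1}{i},& s=2r+1\end{cases}
\]
members, and Kleitman~\cite{Kleitman} extended this bound to all families of diameter at most $s$. The bound is attained by $B(u,r)$ if $s=2r$, and by $B(u,r)\cup B(v,r)$ with $d(u,v)=1$ if $s=2r+1$. We call these families \emph{extremal}, and we call their subfamilies \emph{trivial}. The extremal families with $u=\varnothing$ are $s$-union, and we call them \emph{Katona families}. Thus the numbers of extremal families and of Katona families are
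\[
\kappa=2^n,\quad \kappa'=1\quad(s\text{ even}),\qquad\qquad \kappa=n2^{n-1},\quad\kappa'=n\quad(s\text{ odd}).
\]

We ask whether the extremal families also describe the typical ones. For the Erd\H{o}s--Ko--Rado theorem, this question was studied by Balogh, Das, Delcourt, Liu, and Sharifzadeh~\cite{BDDLS}, by Frankl and Kupavskii~\cite{FK}, and by Balogh, Das, Liu, Sharifzadeh, and Tran~\cite{BDLST}. Balogh, Garcia, Li, and Wagner~\cite{BGLW} gave a positive answer for $n\ge 2k+100\ln k$ and conjectured that $n\ge2k+2$ is enough. Yang~\cite{Yang} reached $n\ge 2k+3$, and Li~\cite{Li} settled the last case.

\begin{theorem}[Yang~\cite{Yang}, Li~\cite{Li}]\label{thm:YL}
If $n\ge 2k+2$ and $k\to\infty$, then only $o\bigl(2^{\binom{n-1}{k-1}}\bigr)$ intersecting families in $\binom{[n]}k$ are not contained in a star.
\end{theorem}

Li also obtained an asymptotic formula for $n=2k+1$. Less is known for non-uniform families. Korshunov~\cite{Korshunov} studied the case $t=1$. Bai, Gu, and Zang~\cite{BGZ} counted intersecting families of sets of size at most $k$, and Balogh, Treglown, and Wagner~\cite{BTW} proved a random version of Katona's theorem. Let $J(n,s)$ be the number of families of diameter at most $s$, and let $U(n,s)$ be the number of $s$-union families. The best estimate known to us is the binary case of a recent theorem on anticodes.

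\begin{theorem}[Horlemann and Ravi~\cite{HR}]
If $4\le s\le n-2$ and $n\to\infty$, then $J(n,s)=2^{(1+o(1))K}$.
\end{theorem}

In this paper we determine $J(n,s)$ and $U(n,s)$ up to a factor $1+o(1)$ for all $2\le s\le n-2$.

\begin{theorem}\label{thm:main}
The following hold as $n\to\infty$, uniformly for $2\le s\le n-3$.
\begin{enumerate}
\item We have $J(n,s)=(1+o(1))\kappa2^K$, and almost all families of diameter at most $s$ are trivial.
\item We have $U(n,s)=(\kappa'+o(1))2^K$, and only $o(2^K)$ of the $s$-union families are not contained in a Katona family.
\end{enumerate}
\end{theorem}

Part (ii) contains Theorem~\ref{thm:YL}. Indeed, an intersecting family of $k$-sets together with any family of smaller sets is $(2k-1)$-union, and it lies in a Katona family only if its $k$-sets lie in a star. The next theorem shows that the range $s\le n-3$ is best possible. We say that two sets \emph{conflict} if they violate the diameter condition or the union condition, whichever is under discussion.

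\begin{theorem}\label{thm:boundary}
Let $s=n-2$ and $k=\lfloor n/2\rfloor\to\infty$. Then $J(n,s)\sim\kappa2^Ke^{\Phi}$ and $U(n,s)\sim\kappa'2^Ke^{\Phi'}$, where
\begin{align*}
\Phi&=\binom{2k+1}{k}\Bigl(\frac1{2^k}+\frac{k^2}{2\cdot4^k}\Bigr)+\frac14,&\Phi'&=\binom{2k}k\frac1{2^k}&&\text{if }n=2k,\\
\Phi&=\binom{2k}{k}\Bigl(\frac{3k+2}{(k+1)2^k}+\frac{5k^2+3k}{4^{k+1}}\Bigr)+\frac14,&\Phi'&=\binom{2k}k\Bigl(\frac1{2^k}+\frac{k^2}{2\cdot4^k}\Bigr)&&\text{if }n=2k+1.
\end{align*}
In particular, almost no family of diameter at most $s$ is trivial, and almost no $s$-union family lies in a Katona family. For almost every family of either kind there is an extremal family $B$ such that the members outside $B$ split into groups of size at most two, and no member of $B$ conflicts with two groups.
\end{theorem}

For even $n$, the first formula counts the independent sets of the folded cube, the graph obtained from the $(n+1)$-cube by identifying antipodal vertices.

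As in~\cite{BGLW,Yang,Li}, we first show that most families are close to an extremal one, and then count the families near a fixed extremal family. In the Kneser graph, the first step rests on spectral supersaturation. Here a different tool is needed, and few conflicts do not force a family to be small. For example, if $s=n-2$, then a half-cube has $K+\Theta(2^n/\sqrt n)$ members, yet each of them conflicts with only one other. Our main new tool is Theorem~\ref{thm:super}. It shows that a family in which every member has few conflicts can exceed $K$ only by a small multiple of the size of a maximal matching of conflicts. That matching then reduces the number of admissible subfamilies by more than the excess increases it. The proof compares walks by the FKG inequality. For $s=n-2$ we also show that nearly extremal families have short approximate descriptions, and we use these to build smaller and smaller collections of containers.

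\section{Preliminaries}

\subsection{Notation}

We write $V=2^{[n]}$ and $\bar x=[n]\setminus x$. Logarithms written $\log$ have base $2$. All implicit constants are absolute, $c$ denotes a positive absolute constant which may change from line to line, and $n$ is large. Put
\[
r=\lfloor s/2\rfloor,\qquad q=n-s-1\ge1,\qquad D=\binom{r+q}{r},\qquad M=\binom{2r+q}{r}.
\]
Let $\Gamma$ be the graph on $V$ in which $x$ and $y$ are adjacent if $d(x,y)>s$. Its independent sets are the families of diameter at most $s$, and the neighborhood of $x$ is $N(x)=B(\bar x,q)$. For $X\subseteq V$, let $N(X)=\bigcup_{x\in X}N(x)$, and let $e(X)$ be the number of edges inside $X$. The \emph{deficiency} of an independent set $I$ is $\delta(I)=K-|I|\ge0$. A \emph{ball} has radius $r$ unless we say otherwise.

For a family $\calF$ of $k$-subsets of a given ground set, $\mu(\calF)$ is its density and $\partial^j\calF$ is the family of $(k-j)$-subsets of its members. We use the local LYM inequality $\mu(\partial\calF)\ge\mu(\calF)$ and the estimate $\binom z{\le\ell}\le(ez/\ell)^\ell$. Two $k$-sets are \emph{Johnson neighbors} if their distance is $2$. In a graph with $z$ vertices and maximum degree $\Delta$, at most $z(e\Delta)^a$ sets of $a$ vertices are connected.

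\subsection{Tools}

We use the following published results.

\begin{theorem}\label{thm:tools}
\begin{enumerate}
\item {\rm(Harper~\cite{Harper})} Among subsets of the cube of a given size, the $j$-neighborhood is smallest for a set consisting of all sets of size at most $i$ and some sets of size $i+1$, for a suitable $i$.
\item {\rm(Lov\'asz~\cite[Problem 13.31]{Lovasz})} If $\calF$ consists of $\binom zk$ sets of size $k$, where $z\ge k$ is real, then $|\partial^j\calF|\ge\binom z{k-j}$.
\item {\rm(Katona~\cite{Katona})} If $\calF$ is a $(q+1)$-intersecting family of $k$-sets, then $|\partial^q\calF|\ge\frac k{k-q}|\calF|$.
\item {\rm(Frankl~\cite{Frankl})} If $2\le s\le n-2$, then every non-trivial family of diameter at most $s$ has at most $K-D+1$ members.
\item {\rm(Alon, Jin, and Sudakov~\cite{AJS})} If $s<n$, then every intersection of balls of radius $s$ in $V$ equals the intersection of at most $2^{s+1}$ of these balls.
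\item {\rm(Christofides, Ellis, and Keevash~\cite{CEK})} If $\calF\subseteq\binom{[m]}k$ has density $\alpha$, then the $k$-sets outside $\calF$ with a Johnson neighbor in $\calF$ have density at least $c\alpha(1-\alpha)/\sqrt m$.
\item {\rm(Fortuin, Kasteleyn, and Ginibre~\cite{FKG})} Two increasing functions on a finite distributive lattice have nonnegative covariance under the uniform measure.
\end{enumerate}
\end{theorem}

We also use the standard fact that
\begin{equation}\label{eq:mono}
|B(u,a)\cap B(v,b)|\text{ is a nonincreasing function of }d(u,v).
\end{equation}
To see this, split $V$ into pairs differing in a coordinate $i$ in which $u$ and $v$ agree. Each ball that contains just one set of a pair contains the set agreeing with $u$ in coordinate $i$. So changing coordinate $i$ of $v$ cannot increase the intersection within any pair.

The first lemma reduces odd $s$ to even $s$. The two \emph{parity classes} of $V$ consist of the sets of even size and the sets of odd size. Let $H(u)=\{x\in B(u,r):d(x,u)\equiv r\pmod 2\}$.

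\begin{lemma}\label{lem:parity}
\begin{enumerate}
\item Let $s=2r+1$. Deleting the element $n$ maps each parity class of $\Gamma$ isomorphically onto the graph with parameters $(n-1,2r)$, and maps the sets $H(u)$ in that class onto the balls. If $d(u,v)=1$, then $H(u)\cup H(v)=B(u,r)\cup B(v,r)$. If $d(u,v)\ge3$ is odd, then $H(u)\cup H(v)$ spans a matching with at least $4^r/n^2$ edges.
\item Let $s$ be arbitrary and let $B$ be extremal. Every $x\notin B$ has at least $D$ neighbors in $B$, and $|B\setminus B'|\ge M\ge D$ for every other extremal family $B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Deleting $n$ lowers each distance by at most one. Since the distances from a fixed set to the members of a class all have the same parity, the first two assertions follow. For the last one, take $u=\varnothing$, $w=|v|$, and $j=\min\{r,(w-3)/2\}$. Then $n-w\ge2(r-j)$. By Hall's theorem, there is a permutation $\pi$ of the $(r-j)$-subsets of $\bar v$ with $X\cap\pi(X)=\varnothing$ for all $X$. For each $j$-subset $y$ of $v$, match $y\cup X\in H(u)$ with $v\triangle(y\cup\pi(X))\in H(v)$. These two sets have distance $w+2(r-j)>s$. The number of pairs is at least $\binom{2j}j\binom{2r-2j}{r-j}\ge4^r/n^2$.

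(ii) By (i), we may assume that $s=2r$. The set $\bar x$ is within distance $r+q$ of the center of $B$. At distance exactly $r+q$ we have $|B(\bar x,q)\cap B|=D$, and two balls with adjacent centers satisfy $|B\setminus B'|=M$. Now apply \eqref{eq:mono}.
\end{proof}

For $1\le a\le M$, write $a=\binom z{r+q}$ with $r+q\le z\le 2r+q$, and set $h(a)=\binom zr$.

\begin{lemma}\label{lem:iso}
Let $s=2r$, $q\le2r$, and $1\le a\le M$.
\begin{enumerate}
\item We have $h(a)\ge a+a\log(M/a)/(5n)$.
\item Let $(n',j)$ be $(n,r)$ or $(n-1,r-1)$. If $X\subseteq2^{[n']}$ has size $\binom{n'}{\le j}+a$, then its $q$-neighborhood has size at least $\binom{n'}{\le j+q}+h(a)$.
\item If $B$ is a ball and $X\subseteq V\setminus B$ has size $a$, then $|N(X)\cap B|\ge h(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=2r+q-z\in[0,r]$. Then
\[
\frac{h(a)}a=\prod_{i=1}^q\frac{r+i}{r+i-w}\ge1+\frac wn,\qquad \log\frac Ma=\sum_{i=1}^{r+q}\log\frac{r+i}{r+i-w}.
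\]
The last sum is convex in $w$, vanishes at $w=0$, and equals $\log M\le n$ at $w=r$. Hence $\log(M/a)\le wn/r\le5w$, which gives (i). For (ii), Harper's theorem lets us assume that $X$ consists of all sets of size at most $j$ and $a$ sets of size $j+1$. The complements of the latter have size $r+q$, and Theorem~\ref{thm:tools}(ii) applies to them. For (iii), take $B=B(\varnothing,r)$ and apply (ii) to $B\cup X$. If $y$ is in the $q$-neighborhood of $B\cup X$ and $|y|>r+q$, then $\bar y\in N(X)\cap B$.
\end{proof}

In particular, under the assumptions of Lemma~\ref{lem:iso}, an independent set $I$ and a ball $B$ satisfy
\begin{equation}\label{eq:local}
\delta(I)\ge\frac a{5n}\log\frac Ma\qquad\text{whenever }1\le a=|I\setminus B|\le M.
\end{equation}

\section{Stability and supersaturation}

Throughout this section $s=2r$, so that $n=2r+q+1$. The first theorem is proved by undoing compressions one at a time, following the approach of Keevash and Long~\cite{KL} to stability for Harper's theorem.

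\begin{theorem}\label{thm:stab}
Let $q\le2r$, and let $I$ be an independent set with $\delta=\delta(I)\le M/(42n)$. Then some ball $B$ satisfies $|I\setminus B|\le5n\delta$, and hence $|B\setminus I|\le6n\delta$.
\end{theorem}

\begin{proof}
Suppose first that $I$ is closed under taking subsets, and let $B=B(\varnothing,r)$. Then $I$ is $s$-union. For each $j>r$, the complements of the $j$-sets in $I$ form a $(q+1)$-intersecting family, and its $q$-th shadow consists of $(2r+1-j)$-sets outside $I$. Theorem~\ref{thm:tools}(iii) gives $|B\setminus I|\ge(1+1/n)|I\setminus B|$, so $|I\setminus B|\le n\delta$.

In general, fix a coordinate and let $I_0,I_1\subseteq2^{[n-1]}$ be the two sections of $I$. The down-compression in this coordinate replaces them by $I_0\cup I_1$ and $I_0\cap I_1$. It preserves size and independence, and finitely many such steps lead to the case above. It therefore suffices to prove the conclusion for $I$ when it holds for the compressed family. The sections of a ball are concentric balls $B^+$ and $B^-$ of radii $r$ and $r-1$. So we may assume that
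\[
|(I_0\cup I_1)\setminus B^+|\le5n\delta,\qquad|(I_0\cap I_1)\setminus B^-|\le5n\delta.
\]
By symmetry, let $|I_1|\le|I_0|$. Since $|B^+|-|B^-|=M$, we have $b:=|I_1|-|B^-|\le M/2$. No member of $I_0$ has its complement in the $q$-neighborhood of $I_1$. If $b>0$, then Lemma~\ref{lem:iso} gives $|I_0|\le|B^+|-b-b/(5n)$, and so $b\le5n\delta$. In all cases, $|I_0|=|B^+|-\delta-b\ge|B^+|-6n\delta$. Thus $|I_1\setminus I_0|\le11n\delta$ and $|I_1\setminus B^-|\le16n\delta$. The ball $B$ with sections $B^+,B^-$, in this order, satisfies $|I\setminus B|\le21n\delta\le M/2$. Now \eqref{eq:local} improves this to $|I\setminus B|\le5n\delta$.
\end{proof}

We now come to the main tool. The use of walks and reflections for compressed families goes back to Frankl~\cite{FranklShift}.

\begin{theorem}\label{thm:super}
There is an absolute constant $C_1$ with the following property. Let $m$ be a sufficiently large even integer with $q^2\le m\le n/8$. If $I\subseteq S\subseteq V$ and $I$ is independent, then
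\[
|S|\le K+\frac{e(S)}{\binom{m/2}q}+C_1q\sqrt{\frac mn}\,\bigl(\delta(I)+|S\setminus I|\bigr).
\]
\end{theorem}

\begin{proof}
Identify $x\in V$ with the walk $W_j(x)=j-2|x\cap[j]|$, $0\le j\le n$, which has an up-step at each $i\notin x$. Two walks are adjacent if they agree in at most $q$ steps. We have $W_n\equiv q+1\pmod2$, and $B=B(\varnothing,r)$ is the set of walks that end above $q$.

Let $R$ be the map that reverses one given step, or the map that exchanges two given steps. In each pair $\{x,Rx\}$ with $x\ne Rx$, one walk lies above the other. We compress a family by replacing the lower walk by the higher one in each pair where only the lower one is present. If $x$ and $y$ are the higher walks of their pairs, then $d(x,y)\le d(x,Ry)$. Hence compression does not increase the number of edges, and it preserves sizes and inclusions. So we may assume that $I$ and $S$ are unchanged by all these compressions. A walk can be raised to any walk above it by repeatedly turning a valley into a peak or reversing a final down-step. Thus $I$ and $S$ are increasing with respect to the pointwise order on walks.

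Let $\tau(x)$ be the last time at which the walk $x$ is at height $q$. Let $Z$ be the set of walks that never reach $q$, and put $\tau=0$ on $Z$. Reflection in the line of height $q$ after time $\tau$ is a bijection from $B$ to $V\setminus(B\cup Z)$. Therefore
\begin{equation}\label{eq:Z}
|Z|=2^n-2K=\sum_{i=r+1}^{r+q}\binom ni\le\frac{q2^n}{\sqrt n}.
\end{equation}

The \emph{$j$-cell} of $x$ consists of the walks obtained from $x$ by permuting its first $j$ steps. Let $P$ be a $j$-cell with $p\ge q$ up-steps among the first $j$ steps. Its \emph{mirror} $P^*$ is the $j$-cell whose walks equal $2q-W(x)$ on $[j,n]$, where $x\in P$. Join $x\in P$ to each walk obtained by keeping $q$ of these $p$ up-steps and reversing all the other $n-q$ steps. This defines a biregular subgraph of $\Gamma$ between $P$ and $P^*$, with degree $\binom pq$ on $P$. Hence, if $X\subseteq V$ has densities $\alpha$ in $P$ and $\alpha^*$ in $P^*$, then
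\begin{equation}\label{eq:cell}
\alpha+\alpha^*\le1+\frac{e(X\cap(P\cup P^*))}{|P|\binom pq}.
\end{equation}
Let $\phi_X(x)$ be the density of $X$ in the $m$-cell of $x$. If $W(x)\le W(y)$ on $[m,n]$, then $\phi_S(x)\le\phi_S(y)$. Indeed, uniformly random members of the two cells can be coupled so that the first $m$ steps of the second arise from those of the first by reversing some down-steps.

\begin{claim}\label{cl:1}
We have $|S|\le K+e(S)/\binom{m/2}q+\sum_{x\in Z}\phi_S(x)$.
\end{claim}

\begin{proof}
Partition $B$ by placing each $y\in B$ in its $j$-cell, where $j=\max\{\tau(y),m\}$. Every part $P$ has $p\ge m/2$. The mirrors of the parts are pairwise disjoint and lie outside $B$. Reflection after time $\tau$ maps $P$ bijectively onto $P^*\setminus Z$. If $P^*$ meets $Z$, then $j=m$. Thus \eqref{eq:cell} gives
\[
|S\cap(P\cup P^*)|=(\alpha+\alpha^*)|P|+\alpha^*|P^*\cap Z|\le|P|+\frac{e(S\cap(P\cup P^*))}{\binom{m/2}q}+\sum_{x\in P^*\cap Z}\phi_S(x).
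\]
The walks that lie in no part and in no mirror form a union of $m$-cells contained in $Z$. On these, the sum of $\phi_S$ is the number of members of $S$. Adding all contributions proves the claim.
\end{proof}

Let $\calE=\{x:|W_m(x)-q|\le\sqrt m,\ \tau(x)\ge4m\}$. This set is a union of $m$-cells, and it is closed under taking their mirrors. Since $|W_m|\le2\sqrt m$ on $\calE$, the sizes of these cells are within a constant factor of one another. By the central limit theorem, a random walk satisfies $|W_m-q|\le\sqrt m$ and $W_{4m}>q>W_{8m}$ with probability at least $c$. So $|\calE|\ge c2^n$. Put
\[
\Sigma=\sum_{x\in\calE}\min\{\phi_I(x),1-\phi_I(x)\}.
\]

\begin{claim}\label{cl:2}
We have $\sum_{x\in Z}\phi_S(x)=O(q/\sqrt n)\,(\Sigma+|S\setminus I|)$.
\end{claim}

\begin{proof}
The walks that never exceed $q$ form a distributive lattice $\calL$ under the pointwise order. For $x\in V$, let $\check x\in\calL$ be the walk $q-|W(x)-q|$. A walk $v\in\calL$ with $i$ visits to height $q$ equals $\check x$ for exactly $2^i$ walks $x$. Moreover, $x\in\calE$ if and only if $\check x\in\calE$, and the indicator of $\calE$ is increasing on $\calL$. So the number of $x\in\calE$ with $\check x=v$ is an increasing function of $v$. The function $\phi_S$ is also increasing, while the indicator of $Z$ is decreasing. Two applications of Theorem~\ref{thm:tools}(vii) give
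\begin{equation}\label{eq:FKG}
\frac1{|Z|}\sum_{x\in Z}\phi_S(x)\le\frac1{|\calL|}\sum_{v\in\calL}\phi_S(v)\le\frac1{|\calE|}\sum_{x\in\calE}\phi_S(\check x).
\end{equation}
For $x\in\calE$, let $x^*$ be any member of the mirror of its $m$-cell. On $[m,n]$, the walk $\check x$ lies below both $x$ and $x^*$. Also $\phi_I(x^*)\le1-\phi_I(x)$ by \eqref{eq:cell}. Hence
\[
\phi_S(\check x)\le\min\{\phi_S(x),\phi_S(x^*)\}\le\min\{\phi_I(x),1-\phi_I(x)\}+\phi_{S\setminus I}(x)+\phi_{S\setminus I}(x^*).
\]
The last two terms sum over $\calE$ to $O(|S\setminus I|)$. The claim follows from \eqref{eq:Z} and \eqref{eq:FKG}.
\end{proof}

\begin{claim}\label{cl:3}
We have $\Sigma=O(\sqrt m\,\delta(I))$.
\end{claim}

\begin{proof}
First, $I\cap Z=\varnothing$. Given $x\in Z$, form $y$ by keeping the first $q$ up-steps of $x$, or all of them if there are fewer, and reversing every other step. If $x$ has $p_j$ up-steps by time $j$, then $W_j(y)=2\min\{q,p_j\}-W_j(x)\ge W_j(x)$. So $x\in I$ would imply $y\in I$, although $x$ and $y$ are adjacent.

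Now partition $B$ by placing each $y$ in its $\tau(y)$-cell. The parts $P$ and their mirrors partition $V\setminus Z$, and $|P^*|=|P|$. If $\alpha,\alpha^*$ are the densities of $I$ in $P,P^*$, then $\sigma_P:=1-\alpha-\alpha^*\ge0$ and
\begin{equation}\label{eq:slack}
\delta(I)=\sum_P\sigma_P|P|.
\end{equation}
Fix a part $P$ with $\tau\ge4m$, and let $Q$ be $P$ or $P^*$. Record each member of $Q$ by its set of up-steps in $[\tau]$, which has size $p=(\tau+q)/2$. Let $\calF\subseteq\binom{[\tau]}p$ correspond to $I\cap Q$. A walk in $Q^*$ whose set of down-steps in $[\tau]$ lies in $\partial^q\calF$ has a neighbor in $I$. Therefore
\[
\sigma_P\ge\mu(\partial^q\calF)-\mu(\calF)\ge\mu(\partial\calF)-\mu(\calF).
\]
The right side is the probability that $G\in\partial\calF$ and $G\cup\{b\}\notin\calF$, where $G$ is a random $(p-1)$-set and $b$ is a random element of $[\tau]\setminus G$.

Call $G$ \emph{mixed} if there are $a,a'\in[m]\setminus G$ with $G\cup\{a\}\in\calF$ and $G\cup\{a'\}\notin\calF$. Since $I$ is increasing, a mixed set satisfies $G\cup\{b\}\notin\calF$ for every $b>m$ outside $G$. There are at least $3m/2$ elements outside $G$, so at least a third of them exceed $m$. As $\binom\tau{p-1}\le2|P|$, the number of mixed sets is at most $6\sigma_P|P|$.

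Consider an $m$-cell in $Q\cap\calE$ in which $I$ has density $\phi$. It has a fixed set $T$ of up-steps in $[\tau]\setminus[m]$, and it has $\ell=m/2+O(\sqrt m)$ up-steps in $[m]$. Among the sets $G$ with $G\setminus[m]=T$, let $\beta$ be the proportion of mixed sets. Let $\beta_1$ be the proportion of \emph{full} sets, meaning those for which $G\cup\{a\}\in\calF$ for all $a\in[m]\setminus G$. Then $\beta_1\le\phi\le\beta_1+\beta$. Two Johnson neighbors have a common extension, so a Johnson neighbor of a full set is full or mixed. Theorem~\ref{thm:tools}(vi) gives $\beta\ge c\beta_1(1-\beta_1)/\sqrt m$, and hence $\min\{\phi,1-\phi\}=O(\sqrt m\,\beta)$. Since $\binom m\ell\le2\binom m{\ell-1}$, the contribution of this cell to $\Sigma$ is $O(\sqrt m)$ times the number of its mixed sets. Thus $Q$ contributes $O(\sqrt m\,\sigma_P|P|)$, and \eqref{eq:slack} finishes the proof.
\end{proof}

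The theorem follows by combining Claims~\ref{cl:1}, \ref{cl:2}, and \ref{cl:3}.
\end{proof}

\section{Reduction to fixed balls}

In this section $s=2r$ and $1\le q\le\log^2n$. Then $M=\Theta(2^n/\sqrt n)$, and the degree of $\Gamma$ is $\binom n{\le q}\le2n^q/q!\le5^qD$. Let $m$ be the largest even integer with $m\le n/8$ and $C_1q\sqrt{m/n}\le1/100$, and put
\[
\psi=\frac1{100}\binom{m/2}q.
\]
We have $m=\Theta(n/q^2)$ and $\psi\le D/4$. If $q=1$, then $\psi=\Theta(n)$. If $q\ge2$, then $\psi\ge(m/2q)^q/100\ge5^qn^{7/4}$.

A \emph{container} is a set $C\subseteq V$ that induces a subgraph of maximum degree at most $\psi$. Fix a maximal matching in each container $C$, and let $C^\circ$ be the independent set of unmatched vertices.

\begin{lemma}\label{lem:weight}
Let $C$ be a container and let $\delta=\delta(C^\circ)$. Then $|C\setminus C^\circ|\le1.04\,\delta$. For every $g\ge0$, at most $2^{K-\delta/6-g}$ independent sets $A\subseteq C$ satisfy $|N(A)\cap C^\circ|\ge g$.
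\end{lemma}

\begin{proof}
Let the matching have $\nu$ edges. Every edge of $C$ has a matched end, so $e(C)\le2\nu\psi$. Theorem~\ref{thm:super} gives $2\nu-\delta\le0.02\nu+0.01(\delta+2\nu)$, whence $\nu\le0.52\,\delta$. There are at most $3^\nu\le2^{5\delta/6}$ choices for $A\setminus C^\circ$. This set determines $N(A)\cap C^\circ$, and there are then at most $2^{K-\delta-g}$ choices for $A\cap C^\circ$.
\end{proof}

We construct containers relative to a reference set $Y$. The first phase below is Sapozhenko's approximation step~\cite{Sapozhenko}, and the second is the algorithm of Kleitman and Winston~\cite{KW}. Let
\[
Y^-=\{x\notin Y:|N(x)\cap Y|\le D/2\}.
\]

\begin{lemma}\label{lem:alg}
Let $Y\subseteq V$. For every independent set $A$ there are $T_1,T_2\subseteq A$ and a container $C\supseteq A$, determined by $Y,T_1,T_2$, such that $f=|N(T_1\cup T_2)\cap Y|$ satisfies
\[
|C\setminus Y|\le|Y^-|+4\cdot5^qf,\qquad|T_1|+|T_2|\le\frac{|Y^-|+5^{q+1}f}\psi.
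\]
If $Y$ is a ball, then $Y^-=\varnothing$, $T_1\subseteq A\setminus Y$, and every vertex of $T_2\cup(C\setminus Y)$ is within distance $3$ of $T_1$ in $\Gamma$. If in addition $1\le f\le5^{-q}M/16$, then $C$ contains at most
\begin{equation}\label{eq:gain}
2^{K-f\log(M/f)/(60n)}
\end{equation}
independent sets.
\end{lemma}

\begin{proof}
Start with $T_1=\varnothing$. As long as some vertex of $A$ has more than $\psi$ neighbors in $Y\setminus N(T_1)$, add such a vertex to $T_1$. At the end let $F_1=N(T_1)\cap Y$, and let $S$ be the set of vertices outside $Y$ with at most $\psi$ neighbors in $Y\setminus F_1$. Then $|T_1|\le|F_1|/\psi$ and $A\subseteq(Y\setminus F_1)\cup S$. Each vertex of $S\setminus Y^-$ has at least $D/4$ neighbors in $F_1$, so $|S|\le|Y^-|+4\cdot5^q|F_1|$.

Next start with $C=(Y\setminus F_1)\cup S$ and $T_2=\varnothing$. As long as some vertex of $C$ has more than $\psi$ neighbors in $C$, take the first such vertex in a fixed order. If it is not in $A$, delete it from $C$. Otherwise add it to $T_2$ and delete its neighbors from $C$. This phase can be repeated knowing only $T_2$. Each addition to $T_2$ deletes more than $\psi$ vertices of $S\cup((N(T_2)\cap Y)\setminus F_1)$. This proves the two inequalities.

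Let $Y$ be a ball. Then $Y^-=\varnothing$ by Lemma~\ref{lem:parity}, so every vertex of $S$ has a neighbor in $F_1$. As $Y$ is independent, $T_1$ avoids $Y$, and every vertex of $T_2$ lies in $S$ or has a neighbor in $S$. This gives the assertion about distances. Finally, let $a=|C^\circ\setminus Y|\le M/4$. Since $C$ avoids $N(T_1\cup T_2)$, we have $\delta(C^\circ)\ge f-a$. Use this if $a\le f/2$. If $a>f/2$, use \eqref{eq:local} and the fact that $a\log(M/a)$ increases for $a\le M/4$. In both cases $\delta(C^\circ)\ge f\log(M/f)/(10n)$, and Lemma~\ref{lem:weight} gives \eqref{eq:gain}.
\end{proof}

An \emph{$E$-cover} is a collection of at most $2^E$ containers such that all but at most $2^{K-E}$ independent sets lie in one of them. Lemma~\ref{lem:alg} with $Y=\varnothing$ gives an $E_0$-cover, where
\[
E_0=\frac{2^n\log(e\psi)}\psi.
\]

\begin{lemma}\label{lem:cover}
Suppose that there is an $E$-cover. Then for all but at most $3\cdot2^{K-E}$ independent sets $A$ there is an independent set $I$ with
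\begin{equation}\label{eq:AI}
\delta(I)\le12E,\qquad|A\setminus I|\le13E,\qquad|N(A)\cap I|\le2E.
\end{equation}
If also $E\le M/(504n)$, then for each such $A$ and $I$ there is a ball $B$ with
\begin{equation}\label{eq:AB}
|I\triangle B|\le132nE,\qquad|A\setminus B|+|N(A)\cap B|\le150nE.
\end{equation}
\end{lemma}

\begin{proof}
Take $I=C^\circ$, where $C\supseteq A$ belongs to the cover. By Lemma~\ref{lem:weight}, each of the first and third conditions in \eqref{eq:AI} fails for at most $2^E2^{K-2E}$ sets $A$, and the first implies the second. Theorem~\ref{thm:stab} gives \eqref{eq:AB}.
\end{proof}

\begin{theorem}\label{thm:reduce}
\begin{enumerate}
\item If $q\ge2$, then all but at most $2^{K-n^2}$ independent sets $A$ satisfy $|N(A)\cap B|\le5^{-q}M/16$ for some ball $B$.
\item If $q=1$, then there is a number $E_*=\Theta(2^{n-n^{0.1}})$ with the following properties. There are at most $2^{K+E_*/2}$ independent sets, and all but at most $3\cdot2^{K-E_*}$ of them satisfy $|A\setminus B|+|N(A)\cap B|\le150nE_*$ for some ball $B$.
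\end{enumerate}
\end{theorem}

If $q\ge2$, then $2^{n/2}\le E_0=O(5^{-q}Mn^{-5/4}\log^3n)$, so part (i) follows from Lemma~\ref{lem:cover}. If $q=1$, then $E_0$ is too large for \eqref{eq:AB}, and we need two more lemmas. For the rest of the section let $q=1$. Thus $n=2r+2$, $D=n/2$, $M=\frac12\binom n{n/2}$, and $K=2^{n-1}-M$. For an independent set $I$ and a ball $B$ with center $u$, define
\[
\varepsilon(I,B)=\delta(I)+\frac1n\sum_{x\in I\triangle B}|n-2d(x,u)|.
\]
Since $\sum_{x\in B}(n-2d(x,u))=nM$, and $n-2d(x,u)$ is positive exactly on $B$, we also have
\begin{equation}\label{eq:eps}
\varepsilon(I,B)=\delta(I)+M-\frac1n\sum_{x\in I}(n-2d(x,u)).
\end{equation}

\begin{lemma}\label{lem:rough}
If $I$ is independent and $\delta(I)\le Mn^{-0.45}$, then $\varepsilon(I,B)=O(Mn^{-0.225})$ for some ball $B$.
\end{lemma}

\begin{proof}
Let $\rho=\lceil n^{0.775}\rceil/n$, $\beta_n=\sqrt{2/(\pi n)}$, and $b=(M+\delta(I))/2^n=\frac12\beta_n(1+O(\rho^2))$. Let $f$ be the indicator of $I$, expanded in the characters $\chi_T(x)=(-1)^{|x\cap T|}$. Neither section of $I$ in a coordinate $i$ contains two complementary sets, so each has size at most $2^{n-2}$. As $|I|=2^{n-1}-b2^n$, this gives $|\hat f(i)|\le b$. After a translation we may assume that $0\le\hat f(i)\le b$ for all $i$. Put $w=\sum_i\hat f(i)^2$.

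We need an estimate for the outer vertex boundary of a set $X\subseteq2^{[n']}$ of density $\frac12+y$, where $n'=(1-\rho)n$. If $\binom{n'}{\le j}\le|X|\le\binom{n'}{\le j+1}$, then by Harper's theorem and local LYM the boundary has size at least $\min\{\binom{n'}{j+1},\binom{n'}{j+2}\}$. By the local limit theorem and the Berry--Esseen theorem, its density is at least $\beta_{n'}(e^{-\xi^2/2}-O(n^{-1/2}))$, where $\xi$ is the standard normal quantile of $\frac12+y$. Since $\xi^2/2=\pi y^2+O(y^4)$ near $y=0$, the boundary has density at least
\begin{equation}\label{eq:profile}
\beta_{n'}\bigl(1-\pi y^2-O(y^4+n^{-1/2})\bigr)
\end{equation}
for every $y\in[-\frac12,\frac12]$.

Choose a random set $L$ of $\rho n$ coordinates and a random $z\subseteq L$. Let $I_z$ be the section of $I$ at $z$, and let $\frac12+y$ be its density. No member of $I_{L\setminus z}$ has its complement in the $1$-neighborhood of $I_z$. Averaging over $z$, we see that the expected density of the boundary of $I_z$ is at most $1-2|I|/2^n=2b$. Since $\beta_n/\beta_{n'}\le1-\rho/2$, the estimate \eqref{eq:profile} gives
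\begin{equation}\label{eq:var}
\pi\,\E y^2\ge\rho/2-O(\E y^4+\rho^2).
\end{equation}
Write $y=y_1+y_2$, where $y_1=\sum_{i\in L}\hat f(i)\chi_{\{i\}}(z)$. A set $T$ lies in $L$ with probability at most $\rho^{|T|}$, so $\E y_2^2\le b^2+\rho^2=O(\rho^2)$. By orthogonality, $\E y^2=\rho w+O(\rho^2)$. Also $\E y_1^4\le3(\rho nb^2)^2=O(\rho^2)$. As $|y|\le\frac12$, we have $y^4\le16y_1^4+y_2^2$, and so $\E y^4=O(\rho^2)$. Now \eqref{eq:var} gives $w\ge1/(2\pi)-O(\rho)=(1-O(\rho))nb^2$. Therefore
\[
\sum_{x\in I}(n-2|x|)=2^n\sum_i\hat f(i)\ge\frac{2^nw}b\ge(1-O(\rho))nM,
\]
and \eqref{eq:eps} completes the proof with $B=B(\varnothing,r)$.
\end{proof}

\begin{lemma}\label{lem:net}
Let $I$ be independent and let $B$ be a ball. There is a set $Y\subseteq V$ with
\[
|Y\triangle I|+|Y^-|=O\bigl(\varepsilon(I,B)+2^{0.95n}\bigr)
\]
which is determined by $B$, a permutation of $[n]$, and a set $T_0\subseteq V$ of size $O(|I\triangle B|\log n/n^2)$.
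\end{lemma}

\begin{proof}
Let $B=B(\varnothing,r)$ and $\varepsilon=\varepsilon(I,B)$. Consider the subgraph $\Gamma_1$ of $\Gamma$ joining disjoint sets whose sizes add up to $n-1$. In it $x$ has degree $n-|x|$, and every edge has exactly one end in $B$. Call an edge of $\Gamma_1$ \emph{empty} if it has no end in $I$. The number of empty edges is
\[
\sum_{x\in B\setminus I}(n-|x|)-\sum_{x\in I\setminus B}(n-|x|)=\frac{n\varepsilon}2.
\]
If $x\in I$ and $x'\notin I$ are Johnson neighbors, then $\overline{x\cup x'}$ is joined to both in $\Gamma_1$, and its edge to $x'$ is empty. So there are at most $n^2\varepsilon$ such pairs $x,x'$.

Call a set \emph{central} if its size is in $[n/3,2n/3]$. At most $2^{0.95n}$ sets are not central. On each central layer the Johnson graph is regular of degree at least $2n^2/9$, so it has a dominating set of density $O(\log n/n^2)$. Fix such sets in advance, and fix a map $\pi$ sending each central set to itself or to a Johnson neighbor in the dominating set. For a random permutation $\sigma$ of $[n]$, put $\pi_\sigma=\sigma\pi\sigma^{-1}$. Let $Y$ consist of the central sets $x$ with $\pi_\sigma(x)\in I$ and the non-central members of $B$. Then $Y$ is determined by $B$, $\sigma$, and $T_0=(I\triangle B)\cap\operatorname{im}\pi_\sigma$. Permutations act transitively on the ordered Johnson edges of each layer. Hence $\E|Y\triangle I|\le9\varepsilon+2^{0.95n}$ and $\E|T_0|=O(|I\triangle B|\log n/n^2)$. By Markov's inequality, some $\sigma$ gives both bounds up to a factor of $3$.

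It remains to bound $|Y^-|$. At most $O(|I\setminus Y|)$ vertices have $n/20$ or more neighbors in $I\setminus Y$. Every other central vertex of $Y^-\setminus I$ has at most $0.3n$ neighbors in $I$, and thus lies on at least $n/30$ empty edges. There are at most $30\varepsilon$ such vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}(ii)]
Suppose that there is an $E$-cover, and let $A$ and $I$ satisfy \eqref{eq:AI}. Given a ball $B$, take $Y$ from Lemma~\ref{lem:net} and apply Lemma~\ref{lem:alg} to $Y$ and $A$. Here $f\le2E+|Y\setminus I|$. So $A$ lies in a container determined by $B$, a permutation, and three sets $T_0,T_1,T_2$ of size at most
\[
\ell=O\Bigl(\frac{|I\triangle B|\log n}{n^2}+\frac{E+\varepsilon(I,B)+2^{0.95n}}n\Bigr).
\]
For a given $\ell$, there are at most $2^nn!\,(e2^n/\ell)^{3\ell}$ such containers.

First take $E=E_0=\Theta(Mn^{-1/2}\log n)$, and choose $B$ by Lemma~\ref{lem:rough}. We may then take $\ell=\Theta(Mn^{-1.225})$. This gives an $E_1$-cover with $E_1=Mn^{-1.2}$.

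Next suppose that $2^{n-n^{0.1}}\le E\le E_1$, and choose $B$ as in \eqref{eq:AB}. If $u$ is its center, then by Chernoff's inequality at most $E$ sets $x$ satisfy $|n-2d(x,u)|>n^{0.6}$. Hence $\varepsilon(I,B)=O(n^{0.6}E)$, and we may take $\ell=\Theta(n^{-0.4}E)$. The logarithm of the number of containers is $O(n^{-0.3}E)\le E/2$. Since also $3\cdot2^{K-E}\le2^{K-E/2}$, we obtain an $(E/2)$-cover.

Thus there is an $E$-cover for every $E=2^{-j}E_1\ge2^{n-n^{0.1}}$ with $j\ge0$. Let $E_*$ be the third smallest of these numbers. Each container has at most $2^K$ independent subsets, so the $(E_*/4)$-cover gives the first assertion. Lemma~\ref{lem:cover} gives the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Here $q\ge2$ and $r\ge1$. We prove the following estimate.

\begin{theorem}\label{thm:nontrivial}
The number of non-trivial independent sets of $\Gamma$ that contain $\varnothing$ is $o(2^K)$.
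\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Theorem~\ref{thm:nontrivial}]
We have $D\ge n^2/10$ if $r\ge2$, and $D\ge n-3$ if $r=1$. In both cases only $2^{o(D)}$ sets lie within distance $3s$ of a given set, and so each extremal family meets only $2^{o(D)}$ others. By Lemma~\ref{lem:parity}(ii), the number of trivial families is $(1+o(1))\kappa2^K$, and the number of subfamilies of Katona families is $(\kappa'+o(1))2^K$. By translation invariance, there are $o(2^{n+K})$ non-trivial families. This proves (i).

Let $A$ be $s$-union. Then so is $A\cup\{\varnothing\}$. Apart from $o(2^K)$ choices of $A$, this family lies in an extremal family $B$. If every subset of every member of $A$ belongs to $B$, then $A$ lies in a Katona family. Indeed, $B$ has the form $\{x:|x\triangle u|\le r\}$ or $\{x:|(x\triangle u)\setminus\{j\}|\le r\}$, and $x\setminus u\in B$ implies $|x|\le r$ or $|x\setminus\{j\}|\le r$, respectively. Otherwise some $y\notin B$ is a subset of a member of $A$, and then $A\subseteq B\setminus N(y)$. There are $2^{o(D)}$ choices for $B$ and $y$, and at most $2^{K-D}$ choices for $A$ given these. This proves (ii).
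\end{proof}

We prove Theorem~\ref{thm:nontrivial} separately in three ranges of $q$.

\begin{claim}\label{cl:small}
If $s=2r$ and $2\le q\le\log^2n$, then there are at most $2^{K-cn^2}$ non-trivial independent sets.
\end{claim}

\begin{proof}
By Theorem~\ref{thm:reduce}(i), it suffices to fix one of the $2^n$ balls $B$ and count the independent sets $A\not\subseteq B$ with $|N(A)\cap B|\le5^{-q}M/16$. Apply Lemma~\ref{lem:alg} with $Y=B$. The set $T_1$ is nonempty, so $D\le f\le5^{-q}M/16$. Since $|T_1|+|T_2|\le5fn^{-7/4}$, the logarithm of the number of containers with a given $f$ is
\[
O\bigl(fn^{-7/4}\log(n^22^n/f)\bigr)=o\bigl(f\log(M/f)/n\bigr).
\]
Moreover, $f\log(M/f)\ge D\log(M/D)\ge Dn/2$. Summing \eqref{eq:gain} over all containers gives at most $2^{n+K-cD}$ sets, and $D\ge n^2/10$.
\end{proof}

For larger $q$ we count maximal families, as in~\cite{BDDLS,FK,BGLW}. A maximal independent set $I$ equals $\bigcap_{x\in I}B(x,s)$. By Theorem~\ref{thm:tools}(v), it is determined by at most $2^{s+1}$ of its members.

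\begin{claim}\label{cl:medium}
If $s=2r$ and $\log^2n<q\le2r$, then there are at most $2^{K-cn^2}$ non-trivial independent sets.
\end{claim}

\begin{proof}
Put $\delta_0=n2^{s+2}$. There are at most $2^{\delta_0/2}$ maximal independent sets, so those with deficiency above $\delta_0$ have at most $2^{K-\delta_0/2}$ subsets in total. Since $M\ge(4/3)^q\binom{2r}r$, we have $n\delta_0=o(M)$. By Theorem~\ref{thm:stab}, each remaining independent set $A$ has a ball $B$ for which $G=N(A)\cap B$ has size $g<M/4$. Fix $B$, say $B=B(\varnothing,r)$. If $A$ is non-trivial, then $g\ge D$.

Given $G$, the set $A$ lies in $(B\setminus G)\cup[G]$, where $[G]=\{x\notin B:N(x)\cap B\subseteq G\}$. By Lemma~\ref{lem:iso}(iii), $[G]$ has no subset of size $\lfloor M/2\rfloor$. Applying that lemma to $[G]$ itself gives $|[G]|\le g-g/(6n)$. So there are at most $2^{K-g/(6n)}$ choices for $A$.

To count the sets $G$, choose a minimal $T\subseteq A\setminus B$ with $N(T)\cap B=G$. Each $x\in T$ has a neighbor $y_x\in G$ which is adjacent to no other member of $T$. Let $\ell=\lfloor q/6\rfloor$ and $Z_x=B(\bar x,q-\ell)\cap B(y_x,\ell)$. The sets $Z_x$ are pairwise disjoint, since a common point of $Z_x$ and $Z_{x'}$ would make $x$ adjacent to $y_{x'}$. By \eqref{eq:mono}, $|Z_x|\ge\binom q\ell\ge6^\ell$. Every $z\in Z_x$ satisfies $|z|\le r+\ell$ and $B(z,\ell)\cap B\subseteq G$. Hence at most $g$ such sets $z$ lie in $B$, and by local LYM at most $g\binom n{r+j}/\binom nr\le3^jg$ of them have size $r+j$. It follows that $|T|\le2\cdot3^\ell g/6^\ell\le g/n^3$, so there are at most $2^{2g/n^2}$ choices for $G$. Finally, $D\ge\binom{r+4}4\ge cn^4$ gives
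\[
2^n\sum_{g\ge D}2^{K-g/(6n)+2g/n^2}\le2^{K-n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
First let $q\le2r$. For even $s$, the two claims suffice. For odd $s$, apply them in both parity classes by means of Lemma~\ref{lem:parity}(i). Each class has at most $2^{n+K/2}$ independent sets. So all but $2^{K-cn^2}$ independent sets of $\Gamma$ lie in some $H(u)\cup H(v)$ with $d(u,v)$ odd. If $d(u,v)=1$, they are trivial. The pairs with $d(u,v)\ge3$ contribute at most $4^n2^K(3/4)^{4^r/n^2}=o(2^K)$.

Now let $q>2r$, with $s$ of either parity. At most $(n+1)^{s2^{s+1}}$ maximal independent sets contain $\varnothing$. By Theorem~\ref{thm:tools}(iv), each non-trivial one has at most $2^{K-D+1}$ subsets. It remains to note that $r4^r\log n=o(D)$. This follows from $D\ge(n/3r)^r$ if $r\le n^{1/3}$, and from $D\ge\binom{3r}r\ge6^r$ if $r>n^{1/3}$.
\end{proof}

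\section{Proof of Theorem~\ref{thm:boundary}}

Now $q=1$, $r=k-1$, $D=k$, and $M=\binom{2k-1}{k-1}$. Let $\Gamma_0=\Gamma$ if $n$ is even. If $n$ is odd, let $\Gamma_0$ consist of the edges of $\Gamma$ inside the parity classes. Thus $\Gamma_0$ is formed by one or two copies of the graph with parameters $(2k,2r)$. Write $N_0$ for neighborhoods in $\Gamma_0$, and put $E=2^{n-n^{0.09}}$. A family $A$ is \emph{near} an extremal family $B$ if $|A\setminus B|+|N_0(A)\cap B|\le E$.

\begin{claim}\label{cl:near}
All but $o(2^K)$ families of diameter at most $s$ are near an extremal family. All but $o(2^K)$ of the $s$-union families are near a Katona family.
\end{claim}

\begin{proof}
Suppose that a set $X$ of size $K$ contains $4^r/n^2$ or more disjoint conflicting pairs. Then the number of conflict-free families $A$ with $|A\setminus X|\le E$ is at most
\begin{equation}\label{eq:match}
2^{K+O(nE)}(3/4)^{4^r/n^2}\le2^{K-c2^n/n^2}.
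\end{equation}
For even $n$, the first assertion follows from Theorem~\ref{thm:reduce}(ii). For odd $n$, apply that theorem in both parity classes. Apart from $6\cdot2^{K-E_*/2}$ exceptions, each family satisfies $|A\setminus X|+|N_0(A)\cap X|\le E$ for some $X=H(u)\cup H(v)$ with $d(u,v)$ odd. The case $d(u,v)\ge3$ contributes $o(2^K)$ by Lemma~\ref{lem:parity}(i) and \eqref{eq:match}.

After relabeling, an extremal family that is not a Katona family has the form $\{x:|(x\triangle u)\cap[2k]|\le r\}$ with $1\in u\subseteq[2k]$. For each partition of $\{3,\ldots,2k\}$ into two $r$-sets $y,y'$, it contains $u\triangle y$ and $u\triangle y'$, whose union misses at most one element of $[2k]$. If $n$ is odd, add $n$ to both sets. This gives $\frac12\binom{2r}r$ disjoint pairs with union of size greater than $s$. So \eqref{eq:match} proves the second assertion.
\end{proof}

By symmetry, fix $B=\{x:|x'|\le k-1\}$, where $x'=x\cap[2k]$. We treat the two problems together by a polymer model, as in~\cite{JP,Li}. In the diameter problem, let $\Gamma'=\Gamma$ and $\Omega=V\setminus B$. In the union problem, let $\Omega=\binom{[2k]}k$, and let $\Gamma'$ join $x$ and $y$ if $|x\cup y|>s$ and $|x\cap y|\le2$. In both cases $\Gamma'$ contains $\Gamma$ and has maximum degree $O(n^3)$, and $B$ is independent in $\Gamma'$. Every conflict-free family is independent in $\Gamma'$, and the converse holds for subfamilies of $B\cup\Omega$.

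Two vertices are \emph{linked} if their distance in $\Gamma'$ is at most two. A \emph{polymer} is a nonempty set $\gamma\subseteq V\setminus B$ which is independent in $\Gamma'$ and connected under linking. Its weight is $w(\gamma)=2^{-|N_{\Gamma'}(\gamma)\cap B|}$. Two polymers are \emph{compatible} if no vertex of one is equal or linked to a vertex of the other. For a collection of pairwise compatible polymers, the number of $\Gamma'$-independent sets $A$ for which $A\setminus B$ is their union equals $2^K\prod w(\gamma)$. Every $\Gamma'$-independent set arises from exactly one collection. A polymer is \emph{small} if $|\gamma|\le2$ and $\gamma\subseteq\Omega$. Put $g(\gamma)=|N_0(\gamma)\cap B|$, so that $w(\gamma)\le2^{-g(\gamma)}$.

\begin{claim}\label{cl:large}
The polymers that are not small and satisfy $g(\gamma)\le E$ have total weight $o(1)$.
\end{claim}

\begin{proof}
There are at most $2^nn^{O(a)}$ polymers of size $a$. Two vertices have at most two common neighbors in $\Gamma_0$, so $g(\gamma)\ge ak-a^2$. This deals with $3\le a<20$. If $a\le n^2<\binom{r+4}{r+1}$, then $h(a)\ge ak/4$. Applying Lemma~\ref{lem:iso}(iii) in each copy gives $g(\gamma)\ge ak/4$, which deals with $20\le a\le n^2$.

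Let $|\gamma|>n^2$. There are $2^{K-g(\gamma)}$ sets $A$ that are independent in $\Gamma_0$ and satisfy $A\setminus B=\gamma$. For each of them, apply Lemma~\ref{lem:alg} in each copy, with $Y$ the part of $B$ in that copy. Let $f$ be the sum of the resulting parameters. Then $|\gamma|/20\le f\le E$, and the union $T$ of the sets $T_1,T_2$ has size $O(f/n)$. The sets $T_1$ lie in $\gamma$, and all of $\gamma\cup T$ is within distance $3$ of their union. So $T$ is connected in the graph joining vertices at $\Gamma'$-distance at most $8$. Hence there are at most $2^nn^{O(f/n)}$ choices of containers for a given $f$. We have $\log(M/f)\ge n^{0.08}$. By \eqref{eq:gain}, these polymers have total weight at most
\[
\sum_{f\ge n^2/20}2^{\,n+O(f\log n/n)-fn^{0.08}/(60n)}=o(1).
\]

In the union problem, there remain polymers of size at most two with a vertex $x\notin\Omega$. If $|x'|>k$, then $x$ has at least $cn^2$ neighbors in $B$. To find them, start from $\bar x$. If $|x'|\ge k+3$, add two elements of $x'$. Otherwise replace one element of $[2k]\setminus x'$ by one element of $x'$. These polymers therefore have total weight $o(1)$. In the remaining case, $n$ is odd, $n\in x$, and $|y'|=k$ for every vertex $y$ of the polymer. The polymers $\{x\}$ and $\{x,x'\}$ have weight $4^{-k}$, and $\binom{2k}k4^{-k}=o(1)$. All the others have weight $O(8^{-k})$, and there are $2^nn^{O(1)}$ of them.
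\end{proof}

Let $\Xi$ be the sum of $\prod w(\gamma)$ over all collections of pairwise compatible small polymers.

\begin{claim}\label{cl:Xi}
We have $\ln\Xi=\Phi+o(1)$ in the diameter problem, and $\ln\Xi=\Phi'+o(1)$ in the union problem.
\end{claim}

\begin{proof}
A small polymer has weight at most $4\cdot2^{-k|\gamma|}$. So the small polymers incompatible with a given one, itself included, have total weight at most some $\eta=n^{O(1)}2^{-k}$. Note that $2^n\eta^3=o(1)$.

List the small polymers as $\gamma_1,\gamma_2,\ldots$, with weights $w_1,w_2,\ldots$, and let $\Xi_i$ be the sum $\Xi$ restricted to the first $i$ of them. Choose a compatible collection from the first $i-1$ polymers with probability proportional to its weight. Then $\Xi_i/\Xi_{i-1}=1+w_ip_i$, where $p_i$ is the probability that the collection contains no polymer incompatible with $\gamma_i$. A polymer $\gamma_j$ with $j<i$ is present with probability $w_j(1-O(\eta))$, and two polymers $\gamma_j,\gamma_l$ are both present with probability at most $w_jw_l$. Hence $p_i=1-\sum_jw_j+O(\eta^2)$, where the sum is over the earlier polymers incompatible with $\gamma_i$. Take logarithms, sum over $i$, and discard the terms of total size $O(2^n\eta^3)$. With $w_x=w(\{x\})$, this gives
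\begin{equation}\label{eq:cluster}
\ln\Xi=\sum_{x\in\Omega}w_x-\frac12\sum_{x\in\Omega}w_x^2+\sum_{\{x,y\}\subseteq\Omega}\theta_{xy}w_xw_y+o(1).
\end{equation}
Here $\theta_{xy}=-1$ if $x$ and $y$ are adjacent in $\Gamma'$. Otherwise $\theta_{xy}=2^j-1$, where $j$ is their number of common neighbors in $B$. Call $x$ and $y$ \emph{partners} if they are non-adjacent and $j=1$.

In the diameter problem, the $(\frac12-o(1))2^n$ vertices with $|x'|\ge k+2$ have weight $2^{-n-1}$. They contribute $\frac14+o(1)$ to the first sum in \eqref{eq:cluster} and $o(1)$ to the others. In both problems, only $O(4^k/\sqrt k)$ vertices of $\Omega$ remain, each of weight at most $2^{-k}$. So the second sum is $o(1)$, and in the third we may ignore any bounded number of pairs at each vertex.

In the union problem, each $x\in\Omega$ has weight $2^{-k}$, and its partners are its $k^2$ Johnson neighbors. It is adjacent to $k^2+1$ vertices of $\Omega$ if $n$ is even, and to one if $n$ is odd. This gives both values of $\Phi'$.

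In the diameter problem with $n=2k$, the $\binom{2k+1}k$ sets of size $k$ or $k+1$ have weight $2^{-k}$. Among these sets, each has $k(k+1)$ partners and $k+1$ neighbors. The third sum is therefore $\frac12\binom{2k+1}kk^24^{-k}+o(1)$.

In the diameter problem with $n=2k+1$, there are $2\binom{2k}k$ vertices with $|x'|=k$, of weight $2^{-k}$, and $2\binom{2k}{k+1}$ vertices with $|x'|=k+1$, of weight $2^{-k-1}$. Together they contribute $\binom{2k}k2^{-k}(3k+2)/(k+1)$ to the first sum. A vertex of the first kind has $k^2$ partners of the first kind, $2k$ partners of the second kind, and $k$ neighbors of the second kind. A vertex of the second kind has $k^2-1$ partners of the second kind. There are only boundedly many other pairs with $\theta_{xy}\ne0$ at each of these vertices. So, up to $o(1)$, the third sum equals
\[
\binom{2k}k\frac{k^2}{4^k}+2\binom{2k}k\frac{2k-k}{2^{2k+1}}+\binom{2k}{k+1}\frac{k^2-1}{4^{k+1}}=\binom{2k}k\frac{5k^2+3k}{4^{k+1}}.\qedhere
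\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Exactly $2^K\Xi$ families arise from collections of small polymers. They are all conflict-free, and we call them \emph{good for $B$}. By Claim~\ref{cl:large}, only $o(2^K\Xi)$ conflict-free families are near $B$ without being good for $B$. Together with Claim~\ref{cl:near}, this shows that the families that are good for no $B$ number $o(\kappa2^K\Xi)$ in the diameter problem and $o(\kappa'2^K\Xi)$ in the union problem.

If $A$ is good for $B$, then every vertex has at most two $\Gamma$-neighbors in $A\setminus B$, so $|A\setminus B|\le2^{n+1}/n$. By Lemma~\ref{lem:parity}(ii), the number of families that are good for two different extremal families is at most
\[
\kappa^2\,2^{K-M+O(2^n\log n/n)}=o(2^K).
\]
Hence $J(n,s)\sim\kappa2^K\Xi$ and $U(n,s)\sim\kappa'2^K\Xi$, each with its own $\Xi$, and Claim~\ref{cl:Xi} gives the formulas. The polymers of a good family are the groups required in the theorem. Finally, $\Xi\to\infty$, so the subfamilies of extremal families, or of Katona families in the union problem, form a vanishing proportion.
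\end{proof}

\section{Concluding Remarks}

The diameters not covered by our theorems are elementary. For $s\le1$ every family of diameter at most $s$ is trivial, and $J(n,n-1)=3^{2^{n-1}}$. For union families, $s=n-1$ is the case studied by Korshunov~\cite{Korshunov}.

The proof of Theorem~\ref{thm:boundary} uses the uniform measure on families. If each family $A$ instead has weight $\lambda^{|A|}$, then a set just outside a ball has weight about $\lambda(1+\lambda)^{-D}$. It would be interesting to know how fast $\lambda$ may tend to zero before a typical family of diameter at most $s$ ceases to have a center.

\begin{thebibliography}{99}
\small

\bibitem{AJS} N. Alon, Z. Jin, and B. Sudakov, The Helly number of Hamming balls and related problems, arXiv:2405.10275.

\bibitem{BGZ} Y. Bai, H. Gu, and W. J. T. Zang, Typical intersecting families are trivial, arXiv:2606.17679.

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu, and M. Sharifzadeh, Intersecting families of discrete structures are typically trivial, \emph{J. Combin. Theory Ser. A} 132 (2015), 224--245.

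\bibitem{BDLST} J. Balogh, S. Das, H. Liu, M. Sharifzadeh, and T. Tran, Structure and supersaturation for intersecting families, \emph{Electron. J. Combin.} 26 (2019); arXiv:1802.08018.

\bibitem{BGLW} J. Balogh, R. I. Garcia, L. Li, and A. Z. Wagner, Intersecting families of sets are typically trivial, \emph{J. Combin. Theory Ser. B} 164 (2024), 44--67.

\bibitem{BTW} J. Balogh, A. Treglown, and A. Z. Wagner, Applications of graph containers in the Boolean lattice, \emph{Random Structures Algorithms} 49 (2016), 845--872.

\bibitem{CEK} D. Christofides, D. Ellis, and P. Keevash, An approximate isoperimetric inequality for $r$-sets, \emph{Electron. J. Combin.} 20 (2013); arXiv:1203.3699.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971), 89--103.

\bibitem{FranklShift} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 81--110.

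\bibitem{Frankl} P. Frankl, A stability result for families with fixed diameter, \emph{Combin. Probab. Comput.} 26 (2017), 506--516.

\bibitem{FK} P. Frankl and A. Kupavskii, Counting intersecting and pairs of cross-intersecting families, \emph{Combin. Probab. Comput.} 27 (2018), 60--68.

\bibitem{Harper} L. H. Harper, Optimal numberings and isoperimetric problems on graphs, \emph{J. Combin. Theory} 1 (1966), 385--393.

\bibitem{HR} A.-L. Horlemann and A. Ravi, The asymptotic number of anticodes in Hamming spaces, arXiv:2610.31618.

\bibitem{JP} M. Jenssen and W. Perkins, Independent sets in the hypercube revisited, \emph{J. Lond. Math. Soc.} 102 (2020), 645--669.

\bibitem{Katona} G. O. H. Katona, Intersection theorems for systems of finite sets, \emph{Acta Math. Acad. Sci. Hungar.} 15 (1964), 329--337.

\bibitem{KL} P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, \emph{J. Combin. Theory Ser. B} 145 (2020), 113--144.

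\bibitem{Kleitman} D. J. Kleitman, On a combinatorial conjecture of Erd\H{o}s, \emph{J. Combin. Theory} 1 (1966), 209--214.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{Korshunov} A. D. Korshunov, The number of $k$-nonseparated families of subsets of an $n$-element set, Parts I and II (in Russian), \emph{Diskretn. Anal. Issled. Oper. Ser. 1} 10(4) (2003) and 12(1) (2005).

\bibitem{Li} L. Li, Typical intersecting families at $n=2k+1$ and $n=2k+2$, arXiv:2610.02119.

\bibitem{Lovasz} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, 1979.

\bibitem{Sapozhenko} A. A. Sapozhenko, On the number of connected subsets with given cardinality of the boundary in bipartite graphs (in Russian), \emph{Metody Diskret. Analiz.} 45 (1987), 42--70.

\bibitem{Yang} J. Yang, Intersecting families of sets are usually trivial for $n\ge2k+3$, arXiv:2608.00861.

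\end{thebibliography}

\end{document}
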